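# Moves and diagonal-preserving isomorphisms of unital graph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers and Ruiz conjectured that each of the four diagonal-preserving notions of isomorphism of unital graph C\*-algebras is generated by a specified list of moves. We show that all four conjectures are false, and that all four are true for finite graphs. For the two ungraded notions, one additional move gives a complete list for all graphs. We also prove their conjecture that a gauge-equivariant (stable) isomorphism can always be replaced by a diagonal-preserving one.

## 1. Introduction

Graphs have finitely many vertices and countably many edges. A graph is *finite* if it has finitely many edges. Sinks and infinite emitters are *singular*, and other vertices are *regular*. The entry $A_E(u,v)$ counts edges from $u$ to $v$.

Following [ER], $E$ and $F$ are $\mathsf{xyz}$*-equivalent* if some isomorphism $C^*(E)\otimes\mathbb K\to C^*(F)\otimes\mathbb K$ preserves $1\otimes e_{11}$ when $\mathsf x=1$, the action $\gamma\otimes\mathrm{id}$ when $\mathsf y=1$, and the diagonal when $\mathsf z=1$. We use five moves from [ER].

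- (O): out-split a vertex, with at most one infinite class of edges.
- (I−): in-split a regular vertex, allowing empty classes.
- (I+): pass between two (I−)-splittings of the same vertex with equally many classes.
- (R+): at a regular vertex $u$ without loops, replace the edges into $u$ by one edge for each two-step path through $u$, and keep $u$ as a source.
- (S): delete a regular source.

Writing $\langle\cdots\rangle$ for the generated equivalence relation, the diagonal-preserving generation conjectures [ER, Ch. 6, §2] are
$$\begin{aligned}
(1)\quad \mathsf{001}&=\langle \mathrm{O,I{-},R{+},S}\rangle, & (2)\quad \mathsf{101}&=\langle \mathrm{O,I{+},R{+}}\rangle,\\
(3)\quad \mathsf{011}&=\langle \mathrm{O,I{-}}\rangle, & (4)\quad \mathsf{111}&=\langle \mathrm{O,I{+}}\rangle .
\end{aligned}$$

### Previous results

The inclusions $\supseteq$ are proved in [ER]. The analogous statements for $\mathsf{000}$ and $\mathsf{100}$ are theorems [ERRS, AER].

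For finite graphs without sinks, (1) is known by [MM, CEOR, ER], (3) by [Wi, CR, ER], and (4) by [CR, Br]. In that class, (2) was known when the essential part is irreducible [ER], but was open in general; see [BR]. Eilers and Ruiz also prove all four statements for amplified graphs, for acyclic graphs, and for type I algebras with at most one nontrivial gauge-invariant ideal. They prove (1) and (2) for all type I algebras and, extending [S], prove (1) for gauge-simple algebras.

They further conjecture that $\mathsf{010}\subseteq\mathsf{001}$ and $\mathsf{110}\subseteq\mathsf{101}$ [ER, Ch. 6, §1]. For finite graphs without sinks this follows from work of Boyle [Bo] and Brix–Ruiz [BR]. The recent disproof of Hazrat's algebraic conjecture [BD] concerns finite essential graphs and does not decide these questions.

### New results

**Theorem A.** *All of (1)–(4) are false. There are explicit pairs of graphs in*
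$$\mathsf{101}\setminus\langle \mathrm{O,I{-},R{+},S}\rangle\qquad\text{and in}\qquad \mathsf{111}\setminus\langle \mathrm{O,I{-}}\rangle .$$

The move missing from (1) and (2) is the following.

- **(Z)** At a vertex $v$ with infinitely many loops, add a vertex $y$ with two loops, one edge $y\to v$, infinitely many edges $v\to y$, and a new source with one edge to $v$.

**Theorem B.** *For all graphs,*
$$\mathsf{001}=\langle \mathrm{O,I{-},R{+},S,Z}\rangle,\qquad \mathsf{101}=\langle \mathrm{O,I{+},R{+},Z}\rangle .$$

**Theorem C.** *All of (1)–(4) hold for finite graphs. Moreover, (1) and (2) hold for graphs in which only finitely many edges lie on closed paths.*

The *dimension triple* of $E$ is the ordered $\mathbb Z[t^{\pm1}]$-module $K_0(C^*(E\times_1\mathbb Z))$. Its *unit class* is $\sum_v[p_{(v,0)}]$.

**Theorem D.** *Graphs with isomorphic dimension triples are $\mathsf{001}$-equivalent. If the isomorphism preserves the unit class, they are $\mathsf{101}$-equivalent. In particular, $\mathsf{010}\subseteq\mathsf{001}$ and $\mathsf{110}\subseteq\mathsf{101}$ for all graphs.*

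**Corollary E.** *Among graphs in which every strongly connected component containing a closed path has infinitely many edges, $\mathsf{000}=\mathsf{001}$ and $\mathsf{100}=\mathsf{101}$.*

The corollary decides two test pairs left open in [ER]. The pair in Ch. 6, §3.1 is $\mathsf{001}$-equivalent, and the pair in Ch. 7, §1 is $\mathsf{101}$-equivalent. We do not settle the generation conjectures for $\mathsf{010}$ and $\mathsf{110}$, nor give corrected lists of moves for (3) and (4).

The isomorphisms in Theorem A come from an Eilenberg–Mazur swindle. The graded obstruction is modelled on the invariants of Kim–Roush [KR] and Wagoner [Wa]. Section 6 adapts the use of attracting isotropy in [MM] and of polynomial determinants in [Bo]. Section 7 follows Williams' method.

### Standard facts

Let $\partial E$ be the space of infinite paths and finite paths ending at singular vertices, with shift $\sigma$ and cylinders $Z(\mu)$. The graph groupoid is $G_E=\{(x,k-l,y):\sigma^kx=\sigma^ly\}$, with cocycle $c(x,n,y)=n$. Let $E^{\rm st}$ be the graph obtained by attaching an infinite incoming ray to each vertex.

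**(F1)** We have $(E,F)\in\mathsf{101}$ iff $G_E\cong G_F$ [BCW], and $(E,F)\in\mathsf{001}$ iff $G_{E^{\rm st}}\cong G_{F^{\rm st}}$ [CRS]. Further, $\mathsf{111}$-equivalence means that there is a $c$-preserving isomorphism $G_E\cong G_F$. For $\mathsf{011}$ the same holds after taking products with the trivially graded groupoid $\mathbb N\times\mathbb N$ [CR].

**(F2)** Let $L(E)$ be the Leavitt path algebra over $\mathbb Z$. Every \*-isomorphism $L(E)\to L(F)$ extends to a diagonal-preserving isomorphism $C^*(E)\to C^*(F)$ [C]. It thus gives a $\mathsf{101}$-equivalence, and a $\mathsf{111}$-equivalence if it is graded.

We write $\mathbf e_i$ for standard row vectors and $e_{ij}(q)$, $i\ne j$, for elementary matrices.

## 2. A swindle

In this section rings are unital $\mathbb Z$-graded \*-rings, and projections have degree zero.

To *adjoin a copy* of a projection $q\in R$ is to adjoin a homogeneous partial isometry $u$ with $u^*u=q$ and $uu^*\perp1_R$. The result is the corner of $M_2(R)$ cut out by $\operatorname{diag}(1,q)$, so it has $R$ as a corner. Conversely, if $1_R=p+\sum u_iu_i^*$ is an orthogonal sum with $u_i^*u_i\le p$, then $R$ is obtained from $pRp$ by adjoining copies.

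A *pointed ring* is a ring with a graded right ideal $J$. The *connected sum* $\#_\lambda(R_\lambda,J_\lambda)$ is the unital free product modulo the relations $J_\lambda^*J_\mu=0$ for $\lambda\neq\mu$. It is pointed by the right ideal generated by all the $J_\lambda$. By its universal property, this operation respects isomorphisms and is commutative and associative, also for infinite families.

Fix $d\ge0$. Let $\Omega$ be the universal ring generated by isometries with orthogonal ranges, countably infinitely many in each degree $k\ge d$. Point it by the right ideal they generate. Then
$$\Omega\cong\Omega\#\Omega\#\cdots .\tag{2.1}$$

Let $M$ be an $m\times m$ matrix over $\mathbb Z[t]$ with $M\equiv I\pmod{t^d}$. We use symbols having a *type* $(j,k)$, where $0\le j\le m$ and $k\ge d$. For a finite set $C$ of symbols, let $[C]\in\mathbb Z[t]^{m+1}$ be the sum of the corresponding vectors $t^k\mathbf e_j$.

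Take a set $\mathcal G$ with countably infinitely many symbols of each type. For $1\le i\le m$, choose a finite set $C_i\subset\mathcal G$ and a finite set $P_i$ of new symbols with
$$[P_i]-[C_i]=(0,\ \text{row $i$ of }I-M).$$
Define $T(M)$ by the following generators and relations.

- The generators $y_0,\dots,y_m$ are orthogonal projections with sum $1$.
- Each symbol of type $(j,k)$ is a partial isometry of degree $k$ with initial projection $y_j$.
- The symbols in $\mathcal G$ have orthogonal range projections below $y_0$.
- For $i\geq1$, the generator $f_i$ is a partial isometry of degree zero with initial projection $y_0-\sum_{g\in C_i}gg^*$, and $y_i=f_if_i^*+\sum_{e\in P_i}ee^*$ is an orthogonal sum.

Let $\Sigma(M)=y_0T(M)y_0$, pointed by the right ideal generated by $\{gg^*:g\in\mathcal G\}$.

**Lemma 2.1.** *Up to pointed isomorphism:*

(a) *$\Sigma(M)$ does not depend on the choices.*

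(b) *$\Sigma(I)=\Omega$, including when $m=0$.*

(c) *$\Sigma(M\oplus M')=\Sigma(M)\#\Sigma(M')$.*

(d) *$\Sigma(Me_{ij}(q))=\Sigma(M)$ for $q\in t^d\mathbb Z[t]$.*

*Proof.* (a) We can add a symbol $g\notin C_i$ to $C_i$ and a symbol $e$ of the same type to $P_i$. The substitution is $e=f_ig$, $f_i'=f_i-f_igg^*$, with inverse $f_i=f_i'+eg^*$. Any two choices have a common enlargement, up to relabelling the $P_i$.

(b) Take $C_i=P_i=\emptyset$ and put $f_0=y_0$. Replace each $g$ of type $(j,k)$ by $gf_j$. This presents $T(I)$ as $\Omega$ with $m$ copies of $1$ adjoined.

(c) Each $y_j$ is equivalent to a subprojection of $y_0$, so $T(M)$ is $\Sigma(M)$ with copies adjoined. For $M\oplus M'$, use the disjoint union of the two sets of data. The presentation says that $T(M\oplus M')$ is universally generated by $T(M)$ and $T(M')$, with the two $y_0$ identified, the other $y_j$ orthogonal, and $J^*J'=0$. This is $\Sigma(M)\#\Sigma(M')$ with the same copies adjoined.

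(d) It suffices to treat $q=t^k$. By (a), assume that $P_i$ contains a symbol $h$ of type $(j,k)$. Put $y_i'=y_i-hh^*$ and delete $h$ from $P_i$. In all the sets of symbols, replace each $e$ of type $(i,n)$ by
$$e'=ey_i'\ \text{ of type }(i,n),\qquad e''=eh\ \text{ of type }(j,n+k).$$
The inverse substitution is $e=e'+e''h^*$. Also $ee^*=e'e'^*+e''e''^*$, so the distinguished right ideal is unchanged. The new generators present $T(M)$ as $T(M')$ with a copy of $y_j$ adjoined by $h$. With $E_{ij}$ the matrix unit,
$$I-M'=(I-M-t^kE_{ij})(I+t^kE_{ij}).$$
Thus $M'=Me_{ij}(t^k)$. ∎

**Theorem 2.2.** *If $M\in GL_m(\mathbb Z[t])$ and $M\equiv I\pmod{t^{2d}}$, then $\Sigma(M)\cong\Omega$ as pointed rings.*

*Proof.* Write $M=I+XY$, with $Y=t^dI$ and $X\equiv0\pmod{t^d}$. Then
$$\begin{pmatrix}M&0\\0&M^{-1}\end{pmatrix}=
\begin{pmatrix}I&X\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\Y&I\end{pmatrix}
\begin{pmatrix}I&-M^{-1}X\\0&I\end{pmatrix}
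\begin{pmatrix}I&0\\-MY&I\end{pmatrix}.$$
Put $\Sigma=\Sigma(M)$ and $\Sigma'=\Sigma(M^{-1})$. Lemma 2.1 gives $\Sigma\#\Sigma'\cong\Omega$. Taking $M'$ empty in (c) gives $\Sigma\#\Omega\cong\Sigma$. By (2.1),
$$\Sigma\cong\Sigma\#(\Sigma'\#\Sigma)\#(\Sigma'\#\Sigma)\#\cdots\cong(\Sigma\#\Sigma')\#(\Sigma\#\Sigma')\#\cdots\cong\Omega.\qquad∎$$

**Corollary 2.3.** *Move (Z) is a $\mathsf{101}$-equivalence.*

*Proof.* Let $F$ arise from $E$ by (Z) at $v$. Take $d=0$ and $M=(-1)$, and forget gradings. For a pointed ring $(R,J)$, let $L(E)\#_vR$ be universally generated by $L(E)$ and $R$, subject to $1_R=v$ and $e^*J=0$ for all edges $e$ leaving $v$.

Taking $R=\Omega$ adds countably many loops at $v$, so $L(E)\#_v\Omega\cong L(E)$. Now present $T(M)$ with $C_1=\emptyset$ and $P_1=\{e_1,e_2\}$. Comparing presentations, $L(F)$ is $L(E)\#_v\Sigma(M)$ with two copies adjoined, namely $y=y_1$ and the new source. So Theorem 2.2 gives $L(E)\cong pL(F)p$, where $p=\sum_{u\in E^0}u$.

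Let $g$ be an edge $v\to y$, and let $k$ be the edge from the new source. Then
$$W=p-gg^*+g(e_1g^*+e_2+f_1k^*)$$
satisfies $W^*W=1$ and $WW^*=p$. Hence $L(F)\cong pL(F)p$, and (F2) applies. ∎

## 3. The first counterexample

Suppose that $E$ has exactly one singular vertex $w$. All five moves preserve this property in both directions. For $x\in\mathbb Z^{E^0}$, let $\Delta_E(x)$ be the determinant of $I-A_E$ with row $w$ replaced by $x$. It vanishes on the regular rows of $I-A_E$, so it defines a homomorphism $K_0(C^*(E))\to\mathbb Z$.

**Lemma 3.1.** *The property that $\Delta_E\ge0$ on $K_0(C^*(E))_+$ is invariant under $\langle\mathrm{O,I{-},R{+},S}\rangle$.*

*Proof.* Each move induces an order isomorphism on $K_0$, through the isomorphism or full-corner embedding of [ER, Ch. 2]. We check that it preserves $\Delta$. Let $E'$ be the new graph, and write $v^i$ for the vertices lying over $v$.

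For (O), the map is $x\mapsto xU$, where $U$ is the 0–1 matrix with $U_{v,v^i}=1$. Let $\tilde A$ be $A_E$ with row $w$ replaced by $\mathbf e_w-x$. Factor $\tilde A=UV$, where the regular rows of $V$ count the edges in the classes of the splitting; this determines the singular row of $V$. The regular rows of $I-VU$ are those of $I-A_{E'}$. Its rows over $w$ sum to $xU$, because $U(I-VU)=(I-UV)U$. Thus
$$\Delta_{E'}(xU)=\det(I-VU)=\det(I-UV)=\Delta_E(x).$$

For (I−), the inverse map is $x\mapsto xU$, where $U_{v^i,v}=1$. Let row $v$ of $V$ be row $v^1$ of $A_{E'}$ when $v$ is regular, and $\mathbf e_w-x$ when $v=w$. Then $\Delta_{E'}(x)=\det(I-UV)=\det(I-VU)=\Delta_E(xU)$.

Move (R+) adds multiples of one regular row of $I-A_E$ to other regular rows. For (S), expand along the column of the source. ∎

Let $E$ have vertices $z,v$, and let $F$ be obtained by (Z) at $v$:
$$A_E=\begin{pmatrix}1&1\\0&\infty\end{pmatrix},\qquad
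A_F=\begin{pmatrix}1&1&0&0\\0&\infty&\infty&0\\0&1&2&0\\0&1&0&0\end{pmatrix}.$$
The functional $\Delta_E(x)=x_z$ is induced by a character of $C^*(E)$, so it is positive. But $\Delta_F(\mathbf e_z)=-1$. By Corollary 2.3 and Lemma 3.1,
$$(E,F)\in\mathsf{101}\setminus\langle\mathrm{O,I{-},R{+},S}\rangle .$$
This disproves (1) and (2).

## 4. The second counterexample

### 4.1. A character

Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt{-3})$. We use the following case of the Bass–Milnor–Serre theorem [BMS, Theorems 3.6 and 4.1]. The stable congruence group $SL(\mathcal O,4)$, modulo the normal subgroup of $GL(\mathcal O)$ generated by the $e_{ij}(4a)$, has order two. The class of a matrix in $SL_2(\mathcal O,4)$ with first row $(a,b)$, $b\neq0$, is the quadratic residue symbol $(b/a)$.

Substitute $t=1-\sqrt{-3}$, which is twice a sixth root of unity. We obtain a homomorphism
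$$\chi:\{B\in GL(\mathbb Z[t]):B\equiv I \bmod t^2\}\longrightarrow\{\pm1\}.$$
It is invariant under conjugation by $GL(\mathbb Z[t])$ and kills every $e_{ij}(t^2q)$. The matrix
$$M_0=\begin{pmatrix}1-2t^6&t^6(1-t)\\-8t^6(1+t+\dots+t^5)&1+2t^6-4t^{12}\end{pmatrix}$$
has determinant $1$, and its first row specializes to $(-127,\,64\sqrt{-3})$. The prime $127$ splits in $\mathcal O$, and $\sqrt{-3}$ takes opposite values $\pm r$ in the two residue fields. Hence
$$\chi(M_0)=\Big(\frac r{127}\Big)\Big(\frac{-r}{127}\Big)=-1.$$
Let $\mathbf 1$ denote a column of ones, and put
$$M_1=\begin{pmatrix}M_0&(I-M_0)\mathbf 1\\0&1\end{pmatrix}\in SL_3(\mathbb Z[t]).$$
Then $M_1\equiv I\pmod{t^6}$, $M_1\mathbf 1=\mathbf 1$ and $\chi(M_1)=-1$.

### 4.2. An invariant of splittings

Call a set $\Pi$ of pairs of indices *asymmetric* if it never contains both $(i,j)$ and $(j,i)$. In particular it contains no $(i,i)$. An invertible matrix $B\equiv I+tL\pmod{t^2}$ over $\mathbb Z[t]$ is *$\Pi$-thin* if the integer matrix $L$ is supported in $\Pi$. It is *thin* if this holds for some asymmetric $\Pi$. For thin $B$, put
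$$\omega(B)=\chi\Big(B\prod_{i\ne j}e_{ij}(-tL_{ij})\Big).$$
By the commutator relations for elementary matrices, the $e_{ij}(t)$ with $(i,j)\in\Pi$ commute modulo $\ker\chi$. So the order of the product is irrelevant, and we have:

**(W1)** On the group of $\Pi$-thin matrices, $\omega$ is a homomorphism that extends $\chi$ and kills the $\Pi$-thin elementary matrices.

**(W2)** Suppose that $a\ne b$, and that membership in $\Pi$ depends only on the pair obtained by identifying $a$ with $b$. Then conjugation by $e_{ab}(\pm1)$ preserves $\Pi$-thinness and $\omega$.

To see (W2), note that $(a,b),(b,a)\notin\Pi$. So the conjugate of $e_{ij}(t)$, for $(i,j)\in\Pi$, is a product of at most two $\Pi$-thin elementary matrices. These $e_{ij}(t)$ and the domain of $\chi$ generate the group.

For a regular vertex $u$, let $r_u$ be row $u$ of $I-tA_E$, and put $D(E)=\mathbb Z[t]^{E^0}/\langle r_u\rangle$. Call $E$ *spherical* if it has exactly one singular vertex $w$, has no closed path of length $1$ or $2$, and $D(E)\cong\mathbb Z[t]$. A *completion* of $E$ is a thin $E^0\times E^0$ matrix whose regular rows are the $r_u$.

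**Lemma 4.1.** *A spherical graph has a completion $B$, and $\omega(E):=\omega(B)$ does not depend on $B$. Sphericity and $\omega(E)$ are invariant under $\langle\mathrm{O,I{-}}\rangle$.*

*Proof.* Take as row $w$ a lift $\rho$ of a generator of $D(E)$. The resulting matrix is invertible. After changing the sign of $\rho$ and subtracting multiples of the $r_u$, we have $\rho\equiv(1+nt)\mathbf e_w\pmod{t^2}$. The determinant is constant and there are no loops, so $n=0$. We have obtained a completion with $\rho\equiv\mathbf e_w\pmod{t^2}$, which we call *normalized*.

Any completion can be normalized by left multiplication by the matrices $e_{wu}(-tL_{wu})$. This preserves $\omega$ by (W1). The singular rows of two normalized completions differ by $\sum q_ur_u$ with $t^2\mid q_u$. So $\omega(E)$ is well defined.

Splittings preserve the number of singular vertices and the lengths of closed paths. It suffices to consider splitting a vertex $u$ into two vertices $a,b$, where $b$ is regular. There is an isomorphism $D(E)\cong D(E')$, given by $\mathbf e_u\mapsto\mathbf e_a+\mathbf e_b$ for (O) and by $\mathbf e_u\mapsto\mathbf e_a$ for (I−). So sphericity is preserved in both directions.

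Let $B=I-t\tilde A$ be a normalized completion of $E$. Let $\Pi$ consist of the pairs of vertices of $E'$ whose images in $E$ are the source and range of an edge. Define $B'=I-t\tilde A'$ as follows.

- For (O), let $\beta$ be the row counting the edges in class $b$. Replace row $u$ of $\tilde A$ by the two rows $\tilde A_u-\beta$ and $\beta$, and then duplicate column $u$.
- For (I−), split column $u$ according to the partition in the regular rows, and as $(\tilde A_{wu},0)$ in row $w$. Call the second of these columns $\gamma$. Then duplicate row $u$.

The regular rows of $B'$ are those of $I-tA_{E'}$, and its linear part is supported in $\Pi$. Identify $a$ with $u$. Conjugation by $e_{ab}(1)$, respectively $e_{ba}(-1)$, takes $B'$ to
$$\begin{pmatrix}B&0\\-t\beta&1\end{pmatrix},\qquad\text{respectively}\qquad\begin{pmatrix}B&-t\gamma\\0&1\end{pmatrix}.$$
Thus $B'$ is a completion, and $\omega(B')=\omega(B)$ by (W1) and (W2). ∎

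### 4.3. The graphs

Let $M\in\{I_3,M_1\}$ and $\kappa=8(t^3+\dots+t^{12})$. For $0\le i,j\le3$, put
$$Q_{ij}=\kappa+\big(0\oplus(I-M)\big)_{ij}.$$
These polynomials have nonnegative coefficients, and every row of $Q$ sums to $4\kappa$.

The graph $\Gamma(M)$ has the 49 vertices $w$, $z_j$, $x_{j,k}$, where $0\le j\le3$ and $1\le k\le11$. Its edges are:

- one edge $x_{j,k}\to x_{j,k-1}$ for $k\ge2$, one edge $x_{j,1}\to w$, and one edge $x_{j,1}\to z_j$;
- as many edges $z_i\to x_{j,k-1}$ as the coefficient of $t^k$ in $Q_{ij}$;
- infinitely many edges from $w$ to each of $x_{j,2},x_{j,3},x_{j,4}$.

**Lemma 4.2.** *$\Gamma(M)$ is spherical, and $\omega(\Gamma(M))=\chi(M)$.*

*Proof.* Closed paths have length at least $3$. Let $\Pi$ consist of the pairs joined by an edge, together with all $(w,x_{j,k})$ and $(z_i,x_{j,k})$ with $k\ge2$. This set is asymmetric. Complete the rows $r_u$ to a matrix $B$ by the row $\mathbf e_w+tA_{z_0}$, where $A_{z_0}$ is row $z_0$ of the adjacency matrix.

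Put $\eta_j=\mathbf e_w+\mathbf e_{z_j}$ and $\alpha_i=\sum_jQ_{ij}\eta_j$. We have
$$\mathbf e_{x_{j,k}}=t^k\eta_j+\sum_{l=1}^k t^{k-l}r_{x_{j,l}}.$$
Hence $\Pi$-thin elementary row operations turn rows $z_i$ and $w$ of $B$ into $\mathbf e_{z_i}-\alpha_i$ and $\mathbf e_w+\alpha_0$. These rows form a $5\times5$ matrix $B_0\equiv I\pmod{t^3}$. The whole matrix is now $B_0\oplus I$ times a product of $\Pi$-thin elementary matrices, one for each edge leaving a vertex $x_{j,k}$.

On row vectors, $B_0$ acts by
$$\eta_0\mapsto\eta_0,\qquad \eta_i\mapsto\sum_{j\geq1}M_{ij}\eta_j\quad(i\ge1),\qquad \mathbf e_w\mapsto\mathbf e_w+\alpha_0.$$
So $B_0$ is invertible and $\chi(B_0)=\chi(M)$. Therefore $B$ is invertible, the graph is spherical, and $\omega(B)=\chi(M)$ by (W1). ∎

**Lemma 4.3.** *$L(\Gamma(M_1))\cong L(\Gamma(I_3))$ as graded \*-rings.*

*Proof.* Present $T(M)$ with $d=3$ and all $C_i$ equal to one set $C$, where $[C]=(\kappa,\kappa,\kappa,\kappa)$. Put $P_0=C$, so that $[P_i]$ is row $i$ of $Q$ for $0\le i\le3$. Put
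$$z_i=\sum_{e\in P_i}ee^*,\qquad w=f_0=y_0-z_0.$$

*Step 1: the ring is unchanged if $\mathcal G\setminus C$ has only symbols of degrees $3,4,5$.* Start from this smaller presentation. Each $P_j$ contains a symbol $\ell_j$ of type $(j,3)$. Divide the symbols of type $(j,k)$ in $\mathcal G\setminus C$ into infinite families indexed by $n\ge1$. For the $n$th family $(g_i)_{i\ge1}$, put $\lambda=\ell_j^n$ and $q=\lambda\lambda^*$, and substitute
$$g_i'=g_i(y_j-q)+g_{2i}q,\qquad g_i''=g_{2i-1}\lambda.$$
The inverse is
$$g_{2i}=g'_{2i}(y_j-q)+g_i'q,\qquad g_{2i-1}=g'_{2i-1}(y_j-q)+g_i''\lambda^*.$$
Both substitutions preserve the only relations on these symbols, which say that they have initial projection $y_j$ and orthogonal ranges below $w$. The $g_i''$ have degree $k+3n$, so we recover the full presentation.

*Step 2: $\Sigma(M)$ is a corner of $L(\Gamma(M))$.* Use the smaller presentation. Adjoin copies $x_{j,k}$ of $y_j$ by partial isometries $u_{j,k}$ of degree $k$. Take $w,z_j,x_{j,k}$ as vertices, and take as edges the degree-one elements
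$$u_{j,k}u_{j,k-1}^*,\qquad u_{j,1}f_j,\qquad u_{j,1}z_j,\qquad eu_{j,k-1}^*\quad(e\text{ a symbol of type }(j,k)).$$
Together with $f_1,f_2,f_3$, these form an invertible change of generators, since $u_{j,1}=(u_{j,1}f_j)f_j^*+u_{j,1}z_j$. The relations become those of $L(\Gamma(M))$ with three copies of $w$ adjoined by $f_1,f_2,f_3$. Thus the corner of $L(\Gamma(M))$ at $y_0=w+z_0$ is $\Sigma(M)$. It is isomorphic to $\Omega$ by Theorem 2.2.

*Step 3: each $z_j$ is equivalent to $z_0$ in degree zero.* In $D(\Gamma(M))$ we have $\sum_{j\ge1}M_{ij}\eta_j=\eta_0$ for $i\ge1$. Since $M$ is invertible and $M\mathbf1=\mathbf1$, it follows that $\mathbf e_{z_j}=\mathbf e_{z_0}$ in this module.

Expand $z_j=\sum\mu\mu^*$ over the paths from $z_j$ stopped on reaching $w$ or length $K$. Put $\pi_j=\sum t^{|\mu|}\mathbf e_{r(\mu)}$. For large $K$, the vector $\pi_j-\pi_0$ is an integer combination of the $t^kr_u$ with $k<K$. It has no term $t^k\mathbf e_u$ with $u$ regular and $k<K$. Considering the least $k$ that occurs shows that it is zero. So there is a bijection $\mu\mapsto\nu$ between the two sets of paths that preserves length and range, and $\sum\mu\nu^*$ is the required partial isometry.

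*Step 4.* The unit of $L(\Gamma(M))$ is the orthogonal sum of $y_0$, the $x_{j,k}$, and the projections $ee^*$ for edges $e$ leaving $z_1,z_2,z_3$. By Step 3, each summand is the range of a homogeneous partial isometry with initial projection $y_0$. The generating function of their degrees is
$$1+4(t+\dots+t^{11})+12\kappa,$$
which does not depend on $M$. Both algebras are therefore the same graded matrix ring over $\Omega$. ∎

By (F2) and Lemmas 4.1–4.3, $(\Gamma(I_3),\Gamma(M_1))\in\mathsf{111}\setminus\langle\mathrm{O,I{-}}\rangle$. This disproves (3) and (4), and completes the proof of **Theorem A**.

## 5. From chain equivalences to moves

### 5.1. Canonical graphs

The *core* of a graph is the set of vertices that are not regular sources. Its strongly connected components form a poset $P$, with $q\le p$ when $q$ can be reached from $p$. Call the graph *canonical* (in [AER], "in augmented canonical form") if the following hold.

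- There is at most one regular source, and every regular core vertex has a loop.
- If there is a path of positive length from a core vertex $u$ to $v$, then there is an edge $u\to v$, and there are infinitely many when $u$ is singular.
- Each component is small or big. A *small* component is one vertex with at most one loop. In a *big* component, every vertex has at least two loops, at least three vertices are regular, and the regular rows of its diagonal block of $I-A_E$ have a Smith form with at least two ones.

A *filtered module* $V$ has a submodule $V_H$ for each down-closed $H\subseteq P$, increasing with $H$. Its *layers* are $V^p=V_{\le p}/V_{<p}$. It is *filtered free* if it has a basis labelled by $P$ such that $V_H$ is spanned by the elements with labels in $H$. All complexes below have two terms. A *filtered quasi-isomorphism* is a filtered chain map that is a quasi-isomorphism for every $H$.

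Filtered free modules are projective as diagrams indexed by the sets $H$. So maps from a filtered free complex lift through filtered quasi-isomorphisms, uniquely up to filtered homotopy. In particular, filtered quasi-isomorphisms between filtered free complexes are filtered homotopy equivalences.

Let $C(E)$ be the filtered free complex
$$C_1=\mathbb Z^{\text{regular core}}\xrightarrow{\ d\ }C_0=\mathbb Z^{\text{core}},\qquad d(v)=v-\sum_{s(e)=v}r(e).$$
Its *unit class* in $H_0$ is the sum of the core vertices and the ranges of the edges leaving the regular source.

**Theorem 5.1** ([ERRS]; [AER, §4.2 and Theorem 5.4]; see [ER, Ch. 4, §2]). *Every graph is $\langle\mathrm{O,I{+},R{+}}\rangle$-equivalent to a canonical graph.*

*Let $E,F$ be canonical, with cores identified so as to preserve regularity, components and their order. Suppose that $(f_0,f_1):C(E)\to C(F)$ is a filtered isomorphism whose diagonal blocks all have determinant $1$. Then $(E,F)\in\langle\mathrm{O,I{-},R{+},S}\rangle$. If $f$ preserves the unit class, then $(E,F)\in\langle\mathrm{O,I{+},R{+}}\rangle$.*

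### 5.2. Torsion and cancellation

Write $\mathbb I(V)$ for the contractible complex $V\xrightarrow{1}V$. Let $f:C\to C'$ be a quasi-isomorphism of finitely generated free complexes over a commutative ring $R$. The sequence
$$0\to C_1\xrightarrow{(d,-f_1)}C_0\oplus C_1'\xrightarrow{(f_0,d')}C_0'\to0$$
is split exact. Choose a retraction $(h,k)$, so that $hd-kf_1=1$. Then
$$\Theta_0=\begin{pmatrix}h&k\\f_0&d'\end{pmatrix},\qquad
\Theta_1=\begin{pmatrix}1&k\\0&1\end{pmatrix}\begin{pmatrix}1&0\\f_1&1\end{pmatrix}$$
define an isomorphism
$$C\oplus\mathbb I(C_1')\cong\mathbb I(C_1)\oplus C'\tag{5.1}$$
whose component $C\to C'$ is $f$. The same construction works for filtered free complexes.

Suppose we are given decompositions $C_0=C_1\oplus R^s$ and $C_0'=C_1'\oplus R^s$. For a layer of $C(E)$, these come from ordering the singular vertices. Then $\Theta_0$ is an automorphism of $C_1\oplus R^s\oplus C_1'$. The *torsion* of $f$ is the unit $\tau(f)=\det\Theta_0$. It has the usual properties of Whitehead torsion:

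- **(T1)** It is homotopy invariant, multiplicative, and compatible with change of rings.
- **(T2)** If $f$ is an isomorphism, then $\tau(f)=\det f_0/\det f_1$.
- **(T3)** If $f$ is an inclusion, $C_i'=C_i\oplus V$ compatibly with the decompositions, and $d'$ induces $\delta$ on the quotient $V$, then $\tau(f)=\det\delta$.
- **(T4)** If $s=0$, then $\tau(f)\det d=\det d'$.

Indeed, changing the retraction, or changing $f$ by a homotopy, multiplies $\Theta_0$ by a unipotent matrix. For (T2) and (T3), take $h=0$. Adding a complex $\mathbb I(V)$ to $C$ or $C'$ adds an identity block to $\Theta_0$, so (5.1) reduces multiplicativity to (T2). Finally, (T4) follows from
$$\Theta_0\begin{pmatrix}d&0\\-f_1&1\end{pmatrix}=\begin{pmatrix}1&k\\0&d'\end{pmatrix}.$$

Let $\mathbb I_p$ be $\mathbb I(\mathbb Z)$ labelled by $p$. If $p$ is big, then $\mathbb I_p$ is a direct summand of $C(E)$. To see this, use a one in the Smith form to find filtered maps $x:\mathbb Z\to C_1$ and $\lambda:C_0\to\mathbb Z$ with $\lambda dx=1$. Then $(x,dx)$ and $(\lambda d,\lambda)$ split off $\mathbb I_p$.

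The next lemma is a cancellation argument in the style of Fitting and Warfield.

**Lemma 5.2.** *Let $E,F$ be canonical, with equally many regular vertices in corresponding components. Every filtered quasi-isomorphism $C(E)\to C(F)$ is homotopic to a filtered isomorphism.*

*Proof.* The two contractible summands in (5.1) are the same sum of complexes $\mathbb I_p$. We cancel them one at a time. Consider an isomorphism $\Phi:A\oplus\mathbb I_p\to A'\oplus\mathbb I_p$, with lower right entry $a\in\mathbb Z$.

Suppose that $A'$ has a summand $\mathbb I_p$. Composing with an element of $SL_2(\mathbb Z)$ acting on $\mathbb I_p^2$, we make $a=0$. The component $\mathbb I_p\to A'$ is then split injective. Composing with the shear given by a left inverse makes $a=1$.

Otherwise $p$ is small and the layer $A'^p$ has zero differential. Every composite $\mathbb I_p\to A'\to\mathbb I_p$ then vanishes, so $\Phi^{-1}\Phi=1$ forces $a=\pm1$.

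In both cases, the Schur complement of $a$ is an isomorphism $A\to A'$. Every change made factors through a contractible complex, so the homotopy class of the component $A\to A'$ is preserved. ∎

**Proposition 5.3.** *Let $E,F$ be canonical, and let $f:C(E)\to C(F)$ be a filtered quasi-isomorphism over an isomorphism of posets. Assume that:*

(i) *small components correspond, and $f^p$ is the identity on each of them;*

(ii) *$\tau(f^p)=1$ for every big $p$ without singular vertices.*

*Then $(E,F)\in\langle\mathrm{O,I{-},R{+},S,Z}\rangle$. If $f$ preserves the unit class, then $(E,F)\in\langle\mathrm{O,I{+},R{+},Z}\rangle$.*

*Proof.* We use the following operation from [AER, §3.1]. Let $u\to x$ be an edge between distinct core vertices, where $u$ has at least two loops. Out-split this edge off $u$, apply (R+) to the new vertex, and merge regular sources by an inverse (O). This *addition from $u$ to $x$* adds column $u$ of the adjacency matrix to column $x$ and subtracts $1$ from entry $(u,x)$. No entry decreases. It induces an isomorphism of complexes, given by $u\mapsto u+x$ in degree zero and the identity in degree one. This isomorphism preserves the unit class and has torsion $1$ on all layers.

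We can add one regular vertex to a big component $p$ in two ways.

$(+)$ Choose a regular vertex $u\in p$. Use additions to $u$ from another vertex of $p$, and additions from $u$, to make all nonzero entries of row $u$ at least $4$. Out-split $u$ into $a,b$ so that each class has at least two edges to every vertex reachable from $u$. The map $u\mapsto a+b$ is an inclusion of complexes with quotient $\mathbb Z\xrightarrow{1}\mathbb Z$.

$(-)$ If $p$ contains a singular vertex $v$, apply (Z) at $v$ and merge regular sources. Since $d(y)=-y-v$, the inclusion of complexes has quotient $\mathbb Z\xrightarrow{-1}\mathbb Z$. It preserves the unit class, whose representative changes by $y+v$. Now perform an addition from $v$ to every other vertex reachable from $v$.

Both operations produce canonical graphs. The resulting filtered quasi-isomorphisms preserve the unit class and are the identity on all layers except $p$. By (T3), their torsions at $p$ are $+1$ and $-1$ respectively.

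Corresponding components have equally many singular vertices, since this number is the Euler characteristic of the layer. Use $(-)$ to arrange $\tau(f^p)=1$ for all $p$. Use $(+)$ to equalize the numbers of regular vertices. By Lemma 5.2, we may then take $f$ to be an isomorphism. It is still the identity on small layers, where homotopies have no effect.

By (T2), $\det f_0^p=\det f_1^p$ for all $p$. If both equal $-1$, compose $f$ with the automorphism that is $-1$ on a summand $\mathbb I_p$ and the identity on its complement. This automorphism is homotopic to the identity. Now apply Theorem 5.1. ∎

**Proof of Corollary E.** The hypothesis is preserved by the five moves of [ER]. By [ERRS, AER], as stated in [ER, Ch. 4, §2], these moves bring a $\mathsf{000}$-equivalent pair to canonical graphs that admit a filtered isomorphism satisfying (i). For a $\mathsf{100}$-equivalent pair, the moves (O), (I+), (R+) suffice, and the isomorphism preserves the unit class. Condition (ii) is vacuous. Apply Proposition 5.3 and Corollary 2.3. ∎

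## 6. From groupoids to chain equivalences

Put $\Lambda=\mathbb Z[t^{\pm1}]$. Let $G$ be a graph groupoid with unit space $X$, and let $V_s\subset X$ be the set of singular vertices. Let $\xi:G\to\mathbb Z$ be a continuous cocycle. For a locally closed invariant set $Y\subseteq X$, define the complex
$$K(Y,\xi):\quad C_c(Y\setminus V_s,\Lambda)\xrightarrow{\,1-\mathcal L_\xi\,}C_c(Y,\Lambda),\qquad \mathcal L_\xi[x]=t^{\xi(x,1,\sigma x)}[\sigma x].$$
Here we describe maps by their effect on point masses. Each such formula is locally a finite sum of local homeomorphisms with locally constant coefficients, and acts on functions by summing over fibres. The *cone* in $H_0$ consists of the classes of functions with nonnegative coefficients.

**Lemma 6.1.** *A cocycle-preserving isomorphism of graph groupoids induces isomorphisms of the complexes $K(Y,\xi)$, compatible with inclusions of open invariant sets. In degree zero they are given by the map of unit spaces.*

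*Proof.* Let $N$ be the quotient of $C_c(G|_Y,\Lambda)$ by the image of $C_c((G|_Y)^{(2)},\Lambda)$ under
$$[g,h]\mapsto[g]+t^{\xi(g)}[h]-[gh].$$
The complex $N\to C_c(Y,\Lambda)$ given by $[g]\mapsto[r(g)]-t^{\xi(g)}[s(g)]$ depends only on $(G|_Y,\xi)$. The formula $[x]\mapsto[(x,1,\sigma x)]$ maps $K(Y,\xi)$ to it. For $g=(x,k-l,y)$ with $\sigma^kx=\sigma^ly$, the inverse is
$$[g]\mapsto\sum_{0\le i<k}t^{\xi(x,i,\sigma^ix)}[\sigma^ix]-t^{\xi(g)}\sum_{0\le j<l}t^{\xi(y,j,\sigma^jy)}[\sigma^jy].$$
Increasing both $k$ and $l$ by one adds two cancelling terms, so this formula is well defined. It kills the relations of $N$ by the cocycle identity. Those relations, applied to the factorization of $g$ into elements $(z,1,\sigma z)^{\pm1}$, show that the two maps are mutually inverse. ∎

**Lemma 6.2.** *Let $\xi=c\circ\phi$, where $\phi$ is an isomorphism from $G$ to a graph groupoid. If $\mu$ is a closed path with an exit, then $\xi(\mu^\infty,|\mu|,\mu^\infty)>0$.*

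*Proof.* An isotropy element $g$ at $x$ determines a germ of a homeomorphism at $x$. If $c(g)>0$, this germ has the form $\nu z\mapsto\nu\lambda z$ with $|\lambda|=c(g)$. It is therefore *contracting*: it has a representative $\alpha:A\to A$ on a compact open neighbourhood with $\bigcap_n\alpha^nA=\{x\}$. If $c(g)<0$, the inverse germ is contracting. If $c(g)=0$, then $g$ is a unit.

Suppose that $\alpha:A\to A$ and $\beta:B\to B$ are contracting and have inverse germs. Replacing $A$ by some $\alpha^nA$, assume that $A\subseteq B$ and $\beta\alpha=\mathrm{id}$ on $A$. Then $A=\beta^n\alpha^nA\subseteq\beta^nB$ for all $n$, so $x$ is isolated. The lemma follows, since $\mu^\infty$ is not isolated and $\phi$ preserves contraction. ∎

Now let $E$ be canonical, and let $G$ be $G_E$ or $G_{E^{\rm st}}$. Let $X_H$ be the set of boundary paths that meet $H$. Put $X_p=X_{\le p}\setminus X_{<p}$; this set is nonempty.

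The $X_H$ are exactly the open invariant sets. Indeed, let $U$ be open and invariant, and let $H$ consist of the core vertices $v$ with $Z(v)\subseteq U$. Then $X_H\subseteq U$. An infinite path in $U$ has a cylinder neighbourhood in $U$, so it meets $H$. If a singular vertex $v$ lies in $U$, then $U$ contains $Z(e)$ for all but finitely many edges $e$ leaving $v$. Each such edge has infinitely many parallel edges, so $v\in H$.

Thus $K=K(X,\xi)$ is a filtered complex with layers $K(X_p,\xi)$. It is filtered free: lift bases of the free abelian groups $C_c(X_p,\mathbb Z)$ and $C_c(X_p\setminus V_s,\mathbb Z)$.

**Lemma 6.3.** *The map $\iota:C(E)\to K|_{t=1}$, $v\mapsto1_{Z(v)}$, is a filtered quasi-isomorphism.*

*Proof.* Fix $H$. Let $\mathcal F_n$ be spanned by the $1_{Z(\mu)}$ with $r(\mu)\in H$ and $|\mu|\le n$. Let $\mathcal F_n'$ consist of its elements that vanish on $V_s$. The complexes $\mathcal F'_n\to\mathcal F_n$ exhaust $K_H|_{t=1}$, and the one with $n=0$ is $C(E)_H$.

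We have $\mathcal F_n=\mathcal F_n'\oplus\mathbb Z^{H\cap V_s}$, and $\mathcal L\mathcal F_n'\subseteq\mathcal F_{n-1}$ for $n\ge1$. Hence $1-\mathcal L$ induces an isomorphism $\mathcal F_n'/\mathcal F'_{n-1}\to\mathcal F_n/\mathcal F_{n-1}$ for each $n\geq 1$. ∎

**Proposition 6.4.** *Let $E,F$ be canonical, with complexes $K=K(X,\xi)$ and $K'=K(X',\eta)$, where both cocycles are as in Lemma 6.2. Let $\Psi:K\to K'$ be a filtered homotopy equivalence over an isomorphism of posets. Suppose that it identifies the cones in $H_0$ for every $H$. Then there is a map $f$ satisfying the hypotheses of Proposition 5.3 and inducing the same map on $H_0$ as $\Psi|_{t=1}$.*

*Proof.* By Lemma 6.3, there is a filtered quasi-isomorphism $f$ with $\iota f\simeq\Psi|_{t=1}\,\iota$.

The cone in $H_0(C(E)^p)$ is the image of the cone in $H_0(K_{\le p})$, and it is generated by the vertices of $p$. If $p$ is small, it is $\mathbb N\subset\mathbb Z$. If $p$ is big, it is the whole group, because $-d(v)$ has all coefficients positive on $p$ for regular $v\in p$. So small components correspond, and $f_0^p=1$ on them. As before, corresponding components have equally many singular vertices.

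Suppose that $p$ has no singular vertex and is not a loop without exit. The same then holds for $p$ in $F$. We show that $\tau(f^p)=1$.

Let $p^\infty\subseteq X_p$ be the compact open set of paths lying entirely in $p$. Choose $n\ge1$ so that $\xi(x,1,\sigma x)$ depends only on the first $n$ edges of $x\in p^\infty$, and likewise for $\eta$. The functions on $p^\infty$ that depend only on $n$ edges form a finitely generated free subcomplex $K^{(n)}$ of $K(X_p,\xi)$.

The operator $\mathcal L_\xi$ is locally nilpotent on the quotient. Its powers first move any compact support into $p^\infty$, and then reduce the number of relevant edges to $n$. So the inclusion of $K^{(n)}$ is a quasi-isomorphism. Hence $\Psi^p$ induces a homotopy equivalence $\tilde f:K^{(n)}\to K'^{(n)}$. By (T4),
$$\tau(\tilde f)\,\det\big(1-\mathcal L_\xi\mid K^{(n)}\big)=\det\big(1-\mathcal L_\eta\mid K'^{(n)}\big).$$

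In the basis of cylinders, $\mathcal L_\xi$ is a weighted adjacency matrix of the $n$-block graph of $p$. By Lemma 6.2, each cycle has weight $t^k$ with $k>0$. Expanding over disjoint cycles shows that both determinants lie in $1+t\mathbb Z[t]$. Since $\tau(\tilde f)$ is a unit $\pm t^k$ of $\Lambda$, it equals $1$.

Now set $t=1$. The inclusion $j:C(E)^p\to K^{(n)}|_{t=1}$ has torsion $1$ by (T3), since $\mathcal L$ is nilpotent on the quotient. The same holds for the inclusion $j'$ for $F$. As $j'f^p\simeq\tilde f|_{t=1}\,j$, property (T1) gives $\tau(f^p)=1$.

This proves (ii). By (T2), it also gives $f_1^p=1$ when $p$ is a loop with an exit. If $p=\{v\}$ is a loop without exit, then $d(v)=0$. We can then arrange $f_1^p=1$ by changing the sign of $f_1(v)$, which does not affect $H_0$ or the other layers. This proves (i). ∎

**Proof of Theorem B.** The inclusions $\supseteq$ follow from [ER] and Corollary 2.3. For the converse, we may assume that $E,F$ are canonical. By (F1), there is an isomorphism $\phi:G_E\to G_F$ in case $\mathsf{101}$, or $\phi:G_{E^{\rm st}}\to G_{F^{\rm st}}$ in case $\mathsf{001}$. It identifies the lattices of open invariant sets, and hence the posets.

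Take $\eta=c$ and $\xi=c\circ\phi$. Lemma 6.1 gives a filtered isomorphism $\Psi$ that preserves cones. In case $\mathsf{101}$ it also preserves $1_X$, which represents the unit class. Apply Propositions 6.4 and 5.3. ∎

**Proof of Theorem D.** For any graph $E$ and any open invariant set $Y\subseteq\partial E$, we have $H_1(K(Y,c))=0$, as one sees from the lowest power of $t$. By the proof of Lemma 6.1, $H_0(K(Y,c))$ is the zeroth homology of the skew product $G_E|_Y\times_c\mathbb Z$. This groupoid is AF, so its zeroth homology with its cone is its ordered $K_0$-group [FKPS]. Thus $H_0(K(\partial E,c))$ is the dimension triple, with unit class $[1_{\partial E}]$. The map $Y\mapsto H_0(K(Y,c))$ is a lattice isomorphism onto its $t$-invariant order ideals [ER, Ch. 3, §3].

Replace $E,F$ by canonical graphs with isomorphic groupoids, and transport the two cocycles $c$ to cocycles $\xi,\eta$. By Lemma 6.1, $K$ and $K'$ are filtered free resolutions of the original dimension triples. An isomorphism of these triples identifies the posets and lifts to a filtered homotopy equivalence $\Psi$ that preserves cones. Propositions 6.4 and 5.3, with Corollary 2.3, give the first two assertions.

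Finally, a $\mathsf{010}$-equivalence induces an isomorphism of dimension triples, and a $\mathsf{110}$-equivalence induces one that preserves the unit class [ER, Ch. 3, §1]. ∎

## 7. Proof of Theorem C

The five moves of [ER] and their inverses preserve the property that only finitely many edges lie on closed paths. This property fails on both sides of a move (Z). So the assertions about (1) and (2) follow from Theorem B. It remains to prove (3) and (4). All graphs in this section are finite.

**Multiplicities.** Let $\Gamma$ be a graph, and let $m:\Gamma^0\to\mathbb Z_{\ge1}$ equal $1$ at sinks. Choose $j(e)\in\{1,\dots,m(r(e))\}$ for each edge $e$. Form the graph $\Gamma[m]$ with vertices $(v,i)$, $1\le i\le m(v)$, and edges $(e,i):(s(e),i)\to(r(e),j(e))$. It arises from $\Gamma$ by moves (I−). Changing $j$ on the edges into one vertex is a move (I+). So $\Gamma[m]$ is well defined up to $\langle\mathrm{I+}\rangle$.

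**Partitions.** Let $\mathcal P_n$ be the partition of $\partial E$ into cylinders of length $n$ and individual boundary paths of smaller length. Call a finite clopen partition $\mathcal Q$ refining $\mathcal P_1$ *Markov* if $\sigma$ maps each atom other than a sink onto a union of atoms. Its graph $E_{\mathcal Q}$ has an edge $A\to B$ when $B\subseteq\sigma A$.

The graph of $\mathcal Q\vee\mathcal P_{k+1}$ is obtained from that of $\mathcal Q\vee\mathcal P_k$ by out-splittings, and $\mathcal Q\vee\mathcal P_k=\mathcal P_k$ for large $k$. Also, $E_{\mathcal P_1}$ is the complete out-splitting of $E$. Hence $(E,E_{\mathcal Q})\in\langle\mathrm O\rangle$.

Write $x\approx y$ if $\sigma^kx=\sigma^ky$ for some $k$.

**Lemma 7.1.** *Let $\alpha:\partial E\to\partial H$ be a length-preserving local homeomorphism that commutes with $\sigma$. Assume that $\alpha x=\alpha y$ implies $x\approx y$. For all large $N$, the number $m$ of preimages under $\alpha$ is constant on each atom of the partition $\mathcal P_N^H$ of $\partial H$, and*
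$$(E,H'[m])\in\langle\mathrm{O,I{+}}\rangle,$$
*where $H'$ is the subgraph of $H_{\mathcal P_N}$ on the atoms with $m>0$.*

*Proof.* Choose $n\ge1$ so that $\alpha$ maps each atom of $\mathcal P_n$ injectively into an atom of $\mathcal P_1^H$. Take $N\geq 1$ so large that these images are unions of atoms of $\mathcal P_N^H$. Then $\mathcal Q=\mathcal P_n\vee\alpha^{-1}\mathcal P^H_N$ is Markov, because its atoms other than sinks satisfy $\sigma(A\cap\alpha^{-1}B)=\sigma A\cap\alpha^{-1}\sigma B$.

The map $\alpha$ sends each atom of $\mathcal Q$ bijectively onto an atom of $\mathcal P_N^H$. It therefore induces a surjective graph morphism $\pi:\Gamma=E_{\mathcal Q}\to H'$, with fibres of size $m$, that is bijective on the edges leaving each vertex. By hypothesis, two boundary paths with the same image reach the same vertex at the same time.

If $\pi$ is not injective, there are distinct regular vertices in one fibre whose corresponding outgoing edges have the same ranges. Otherwise, starting from two distinct vertices in a fibre, we could construct two boundary paths with the same image that never meet.

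Amalgamate such a pair, identifying corresponding outgoing edges, to obtain a graph $\Gamma'$. Then $\pi$ factors through $\Gamma'$. The induced morphism has the same properties, since paths in $\Gamma'$ lift to $\Gamma$. Every graph $\Gamma[a]$ is, for a suitable choice of $j$, a graph $\Gamma'[a']$, where $a'$ adds the two multiplicities. Start with $a=1$ and repeat until $\pi$ is injective. ∎

Let $(E,F)\in\mathsf{011}$. Restrict the isomorphism in (F1) to one copy of $G_E$ and project to $G_F$. This gives a continuous $c$-preserving functor whose map on units is a local homeomorphism $h:\partial E\to\partial F$. It has the following properties.

- It preserves lengths, since $|x|=\sup\{c(g):r(g)=x\}$.
- We have $hx\approx hy$ iff $x\approx y$, and $h\sigma x\approx\sigma hx$ for $|x|\ge1$.
- Every point of $\partial F$ is $\approx$-equivalent to a point in the image of $h$.

If $(E,F)\in\mathsf{111}$, we can take $h$ to be bijective.

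Let $H$ be $F$ with a path of length $\ell$ attached after each sink. Define $\beta:\partial F\to\partial H$ by appending the new path to each finite boundary path and then deleting the first $\ell$ edges. This is a length-preserving local homeomorphism commuting with $\sigma$. Moreover, $\beta x=\beta y$ iff $\sigma^kx=\sigma^ky$ for some $k\le\ell$.

As $\ell$ grows, these equivalence relations form an increasing open cover of $c^{-1}(0)\subseteq G_F$. The spaces $\partial F$ and $\{x\in\partial E:|x|\ge1\}$ are compact, the latter because $E$ is finite. So for large $\ell$,
$$\beta h\sigma=\beta\sigma h\qquad\text{and}\qquad\beta h(\partial E)=\beta(\partial F).$$
Lemma 7.1 now applies to both $\beta h$ and $\beta$, with the same $N$ and the same graph $H'$. Both $E$ and $F$ are therefore $\langle\mathrm{O,I{-}}\rangle$-equivalent to $H'$, which proves (3). If $h$ is bijective, the two multiplicity functions agree, which proves (4). ∎

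## References

- **[AER]** S. E. Arklint, S. Eilers, E. Ruiz, *Geometric classification of isomorphism of unital graph C\*-algebras*, New York J. Math. 28 (2022); arXiv:1910.11514.
- **[BCW]** N. Brownlowe, T. M. Carlsen, M. F. Whittaker, *Graph algebras and orbit equivalence*, Ergodic Theory Dynam. Systems 37 (2017).
- **[BD]** B. Bilich, A. Dor-On, *Graded classification of Leavitt path algebras in terms of strong shift equivalence*, arXiv:2609.11834.
- **[BMS]** H. Bass, J. Milnor, J.-P. Serre, *Solution of the congruence subgroup problem for $SL_n$ ($n\ge3$) and $Sp_{2n}$ ($n\ge2$)*, Publ. Math. IHÉS 33 (1967), 59–137.
- **[Bo]** M. Boyle, *Shift equivalence implies flow equivalence for shifts of finite type*, arXiv:2411.14629.
- **[Br]** K. A. Brix, *Balanced strong shift equivalence, balanced in-splits, and eventual conjugacy*, arXiv:1912.05212.
- **[BR]** K. A. Brix, E. Ruiz, *Unital shift equivalence*, arXiv:2504.09889.
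- **[C]** T. M. Carlsen, *∗-isomorphism of Leavitt path algebras over $\mathbb Z$*, Adv. Math. 324 (2018); arXiv:1601.00777.
- **[CEOR]** T. M. Carlsen, S. Eilers, E. Ortega, G. Restorff, *Flow equivalence and orbit equivalence for shifts of finite type and isomorphism of their groupoids*, arXiv:1610.09945.
- **[CR]** T. M. Carlsen, J. Rout, *Diagonal-preserving gauge-invariant isomorphisms of graph C\*-algebras*, J. Funct. Anal. 273 (2017).
- **[CRS]** T. M. Carlsen, E. Ruiz, A. Sims, *Equivalence and stable isomorphism of groupoids, and diagonal-preserving stable isomorphism of graph C\*-algebras and Leavitt path algebras*, Proc. Amer. Math. Soc. 145 (2017).
- **[ER]** S. Eilers, E. Ruiz, *Refined moves for structure-preserving isomorphism of graph C\*-algebras*, arXiv:1908.03714 (monograph version).
- **[ERRS]** S. Eilers, G. Restorff, E. Ruiz, A. P. W. Sørensen, *The complete classification of unital graph C\*-algebras: geometric and strong*, Duke Math. J. 170 (2021); arXiv:1611.07120.
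- **[FKPS]** C. Farsi, A. Kumjian, D. Pask, A. Sims, *Ample groupoids: equivalence, homology, and Matui's HK conjecture*, Münster J. Math. 12 (2019).
- **[KR]** K. H. Kim, F. W. Roush, *The Williams conjecture is false for irreducible subshifts*, Ann. of Math. 149 (1999).
- **[MM]** K. Matsumoto, H. Matui, *Continuous orbit equivalence of topological Markov shifts and Cuntz–Krieger algebras*, Kyoto J. Math. 54 (2014).
- **[S]** A. P. W. Sørensen, *Geometric classification of simple graph algebras*, arXiv:1111.1592.
- **[Wa]** J. B. Wagoner, *Strong shift equivalence and $K_2$ of the dual numbers*, J. Reine Angew. Math. 521 (2000).
- **[Wi]** R. F. Williams, *Classification of subshifts of finite type*, Ann. of Math. 98 (1973).
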